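\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\zdef}{def}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\uhr}{\upharpoonright}

\title[Weak amalgamation and comeager conjugacy classes]{A short proof of the weak amalgamation criterion for comeager conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{weak amalgamation, ample generics, Baire category}
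\subjclass[2020]{03E15, 54H11}

\begin{document}

\begin{abstract}
We give a short proof of Malicki's characterization of closed permutation groups with a comeager $n$-diagonal conjugacy class, in terms of joint embedding and weak amalgamation, of weak injectivity, and of a Banach--Mazur game. The only result used is the Baire category theorem. Both the existence of a weakly injective tuple and the comeagerness of its class are obtained by discarding the boundaries of countably many open sets. We also spell out an assumption that is tacit in the original proof, and show that it cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ acts on each of its powers $G^n$ by
\[ g\cdot(x_1,\ldots,x_n)=(gx_1g^{-1},\ldots,gx_ng^{-1}), \]
and the orbits of this action are the \emph{$n$-diagonal conjugacy classes} of $G$. A Polish group has \emph{ample generics} if each of these actions has a comeager orbit. This property has strong consequences, such as automatic continuity (see \cite{KeRo}), so one wants a combinatorial test for the existence of comeager classes.

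For automorphism groups, the test consists of the joint embedding property JEP and the weak amalgamation property WAP for partial automorphisms. It is due to Ivanov \cite{Iv} in the $\omega$-categorical case, and to Kechris and Rosendal \cite{KeRo} for limits of Fra\"{i}ss\'{e} classes of finite structures. Kabluchko and Tent \cite{KaTe} treated classes of finitely generated structures. Malicki \cite[Theorem 3.10]{Ma} extended the test to closed groups $G$ of permutations of a countable structure $M$. He also added two equivalent conditions: the existence of a weakly injective tuple, and the existence of a winning strategy in a game of Krawczyk and Kubi\'{s} \cite{KrKu}.

The main difficulty is to show that a class which is dense, in a strong local sense, is actually comeager. The proofs known to us pass this step on to a theorem of descriptive set theory. In \cite{Ma}, a weakly injective tuple is built as the union of a chain, weak injectivity is converted into a winning strategy, and the hard direction of the Banach--Mazur theorem is applied. In \cite{KaTe}, which follows \cite{KeRo}, a chain construction yields a non-meager orbit, and Sami's theorem \cite{Sa} shows that this orbit is $G_\delta$. The shortest route we know of goes through Rosendal's criterion for the existence of a comeager orbit, as proved by Ben Yaacov, Melleray and Tsankov \cite[Proposition 3.2]{BMT}. That proof uses Effros' theorem in one direction. In the other, it argues by contradiction from the topological zero--one law, and so it needs the theorem that orbits, being analytic, have the Baire property. Weak injectivity and the game then remain to be dealt with.

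We prove the equivalence of all four conditions (Theorem \ref{th:Main}) without any of these results, by using twice the fact that the boundary of an open set is nowhere dense. In Theorem \ref{th:Exists}, every tuple outside countably many boundaries turns out to be weakly injective. In Theorem \ref{th:Comeager}, every tuple outside countably many other boundaries turns out to be conjugate to a given weakly injective one. The latter is the step that replaces the quoted theorems. It produces the conjugating permutation directly, and the conclusions of Effros' and Sami's theorems for the class come out as by-products (Remark \ref{re:Effros}).

The ingredients are classical, and our contribution is the way they are combined. Proposition \ref{pr:Dict} translates WAP into the condition of Rosendal's criterion, in the spirit of \cite{KeRo}. The category argument in Theorem \ref{th:Exists} is a variant of the last step in the proof of \cite[Proposition 3.2]{BMT}. The link between weak injectivity and somewhere dense orbits of open subgroups, and the countable index argument in Theorem \ref{th:Main}, appear in \cite{KeRo,KaTe}. Removing a small set at each node of a tree of sets, as we do in Theorem \ref{th:Comeager}, is the device behind the classical proof that the Souslin operation preserves the Baire property (see \cite[Section 29]{Ke}). Lemma \ref{le:Avoid} is the easy direction of the Banach--Mazur theorem \cite[Theorem 8.33]{Ke}.

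One point in the statement requires care. The proof in \cite{Ma} tacitly uses a compatibility condition between $G$ and $M$, which we state below as $(*)$. It is automatic if $M$ is relational, and also if $G\leq\Aut(M)$. In Section \ref{se:Ex} we show that the theorem is false if either half of $(*)$ is dropped.

\section{Definitions}

Throughout, $M=\{m_0,m_1,\ldots\}$ is a countable structure, $G$ is a closed subgroup of $\Sym(M)$ with the topology of pointwise convergence, $n\geq 1$, and $X=G^n$. As in \cite{Ma}, $\KK_G$ consists of those bijections between finitely generated substructures of $M$ that extend to elements of $G$, and $\KK=\KK_{G,n}$ consists of $n$-tuples of such bijections.

For $n$-tuples $S,T$ of partial or total maps on $M$, we write $S\leq T$ if $S_i\subseteq T_i$ for all $i$. We put $g\cdot S=(gS_ig^{-1})_{i\leq n}$ for $g\in G$, and $\zdef(S)=\bigcup_i(\dom(S_i)\cup\rng(S_i))$. For $S\in\KK$, let
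\[ [S]=\{x\in X: S\leq x\},\qquad G_S=\{g\in G: g(m)=m \text{ for all } m\in\zdef(S)\}. \]
An \emph{embedding} $g\colon S\to T$ is an element $g\in G$ with $g\cdot S\leq T$. (The embeddings of \cite{Ma} are restrictions of such elements, and we work with their extensions.) Thus $g$ embeds $S\in\KK$ into $x\in X$ iff $x\in g\cdot[S]$. If $g$ embeds $S$ into $T\in\KK$, then $g^{-1}\cdot[T]\subseteq[S]$.

The family $\KK$ has \emph{JEP} if any two of its members embed into a third. It has \emph{WAP} if each $S\in\KK$ has an embedding $\tau\colon S\to T$, $T\in\KK$, with the following property. Whenever $\phi_j\colon T\to U_j$, $j=1,2$, are embeddings into members of $\KK$, there are $W\in\KK$ and embeddings $\psi_j\colon U_j\to W$ such that $\psi_1\phi_1\tau$ and $\psi_2\phi_2\tau$ agree on $\zdef(S)$.

A tuple $x\in X$ is \emph{universal} if all members of $\KK$ embed into it. It is \emph{weakly injective} if it is universal and, for each $S\in\KK$ with $S\leq x$, there is $T\in\KK$ such that $S\leq T\leq x$ and every $U\geq T$ in $\KK$ is embedded into $x$ by an element of $G_S$. (In \cite{Ma}, only the domain of $S$ is required to be fixed. This gives the same notion, because $S$ can be enlarged within $x$.)

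In the game $BM_p(G,x)$, Eve and Odd take turns choosing the terms of a chain $S^0\leq S^1\leq\cdots$ in $\KK$, with Eve moving first. The \emph{outcome} is the coordinatewise union of the chain. Odd wins when the outcome is isomorphic to $x$, that is, when it belongs to $G\cdot x$.

Except in Section \ref{se:Ex}, we assume that
\begin{equation}
\text{$\KK_G$ is countable, and each $g\in G$ is the union of a chain in $\KK_G$.} \tag{$*$}
\end{equation}
In \cite{Ma}, the first half is used when the Rasiowa--Sikorski lemma is applied to $\KK_G$, and the second when $BM_p$ is identified with the Banach--Mazur game on $G$. If $M$ is relational, then $\KK_G$ consists of all finite restrictions of elements of $G$, so $(*)$ holds for every $G$. If $G\leq\Aut(M)$, then $(*)$ holds for every $M$, since automorphisms preserve finite generation and their restrictions are determined on generators.

\section{Weak injectivity and comeager classes}

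The letters $S,T,U,W$ stand for members of $\KK$, and $x,y,z$ for members of $X$. Given a countable family $\OO$ of open subsets of $X$, call $y$ \emph{generic for $\OO$} if
\[ y\in\overline{O}\ \text{ implies }\ y\in O, \qquad\text{for all } O\in\OO. \]
Each $\overline O\setminus O$ is nowhere dense, so the generic points form a comeager set, which is nonempty by the Baire category theorem.

We will use the following consequences of $(*)$ freely.

\begin{remark}\label{re:Basic}
Let $A$ be a finitely generated substructure of $M$.
\begin{enumerate}
\item Each $g\in G$ has a restriction in $\KK_G$ whose domain and range contain $A$: go along a chain with union $g$ until the generators are covered. In particular, $g[A]$ lies in a finitely generated substructure. Hence, finitely many embeddings of members of $\KK$ into $x$ are always embeddings into a single $W\leq x$.
\item By (1), there are only countably many maps $g\uhr A$, $g\in G$. So the pointwise stabilizer of $A$ is a closed subgroup of countable index, and it is open by the Baire category theorem. Consequently, each $G_S$ has countable index, and each $[S]$ is nonempty and clopen.
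\item By (1), if $O$ is open and $S\leq x\in O$, there is $T$ with $S\leq T\leq x$ and $[T]\subseteq O$. The sets $[S]$ form a basis of $X$, and $x$ is universal iff $G\cdot x$ is dense.
\end{enumerate}
\end{remark}

For $H\leq G$, call a nonempty open set $O\subseteq X$ \emph{$H$-transitive} if $H\cdot P_1$ meets $P_2$ for all nonempty open $P_1,P_2\subseteq O$. This property passes to nonempty open subsets of $O$, and it holds whenever $O$ lies in the closure of an $H$-orbit.

\begin{proposition}\label{pr:Dict}
The family $\KK$ has JEP iff $X$ is $G$-transitive. It has WAP iff every $[S]$ contains a $G_S$-transitive set.
\end{proposition}

\begin{proof}
By Remark \ref{re:Basic}(1), $S$ and $T$ embed into a common member of $\KK$ iff $G\cdot[S]$ meets $G\cdot[T]$. This gives the first assertion.

Let $\tau\colon S\to T$ witness WAP. We check that $\tau^{-1}\cdot[T]\subseteq[S]$ is $G_S$-transitive. Given nonempty open subsets $P_1,P_2$ of it, choose $U_j\geq T$ with $[U_j]\subseteq\tau\cdot P_j$. Let $\psi_j\colon U_j\to W$ be provided by WAP for $\phi_1=\phi_2=1$, and pick $z\in[W]$. Then $(\psi_j\tau)^{-1}\cdot z\in P_j$ for $j=1,2$, and $(\psi_2\tau)^{-1}\psi_1\tau\in G_S$ sends the first of these points to the second.

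Conversely, choose $T\geq S$ such that $[T]$ is $G_S$-transitive, and put $\tau=1$. Given embeddings $\phi_j\colon T\to U_j$, both sets $\phi_j^{-1}\cdot[U_j]$ lie in $[T]$, so there are $h\in G_S$ and $z\in h\phi_1^{-1}\cdot[U_1]\cap\phi_2^{-1}\cdot[U_2]$. Now $\psi_1=h\phi_1^{-1}$ and $\psi_2=\phi_2^{-1}$ embed $U_1$ and $U_2$ into $z$, hence into some $W$. The maps $\psi_1\phi_1=h$ and $\psi_2\phi_2=1$ agree on $\zdef(S)$.
\end{proof}

\begin{theorem}\label{th:Exists}
If $\KK$ has JEP and WAP, then some $x\in X$ is weakly injective.
\end{theorem}

\begin{proof}
Let $O_S$ be the union of all $G_S$-transitive sets, and let $x$ be generic for the sets $O_S$, $G\cdot[U]$ and $G_S\cdot[U]$, where $S,U\in\KK$. By JEP, each $G\cdot[U]$ is dense, and so contains $x$. Thus $x$ is universal.

Let $S\leq x$. By WAP, for every $S'\geq S$ the set $[S']$ meets $O_{S'}\subseteq O_S$. Hence $x\in\overline{O_S}$, and so $x\in O_S$. Choose $T$ such that $S\leq T\leq x$ and $[T]$ is $G_S$-transitive. For $U\geq T$ we have $x\in[T]\subseteq\overline{G_S\cdot[U]}$, and so $x\in G_S\cdot[U]$, as required.
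\end{proof}

\begin{theorem}\label{th:Comeager}
If $x\in X$ is weakly injective, then $G\cdot x$ is comeager.
\end{theorem}

\begin{proof}
Let $p,q$ range over finite partial maps from $M$ to $M$, and $a,b$ over $M$. Put $G(p)=\{g\in G:p\subseteq g\}$, and
\[ N_p=\Int\overline{G(p)\cdot x},\qquad O_{p,a,b}=\bigcup\{N_q: q\supseteq p,\ a\in\dom(q),\ b\in\rng(q)\}. \]

First, $g\cdot x\in N_q$ whenever $g\in G(q)$. Indeed, take $S\leq x$ with $\dom(q)\subseteq\zdef(S)$. Weak injectivity gives $T\leq x$ such that $G_S\cdot x$ meets $[U]$ for all $U\geq T$, that is, $[T]\subseteq\overline{G_S\cdot x}$. As $gG_S\subseteq G(q)$, we get $g\cdot x\in g\cdot[T]\subseteq N_q$. Applying this to large enough finite restrictions $q$ of each $g\in G(p)$, we see that $G(p)\cdot x\subseteq O_{p,a,b}$, and therefore $N_p\subseteq\overline{O_{p,a,b}}$.

Now let $y$ be generic for the sets $O_{p,a,b}$. It suffices to show that $y\in G\cdot x$. By the above,
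\begin{equation}
y\in N_p\ \text{ implies }\ y\in O_{p,a,b},\qquad\text{for all } p,a,b. \tag{$\dagger$}
\end{equation}
Also $y\in N_\emptyset=X$, because $x$ is universal. So we can choose $\emptyset=p_0\subseteq p_1\subseteq\cdots$ with $y\in N_{p_k}$ and $m_k\in\dom(p_{k+1})\cap\rng(p_{k+1})$. Each $G(p_k)$ is nonempty and $G$ is closed, so $g=\bigcup_kp_k$ belongs to $G$. Given $m\in M$ and $i\leq n$, take $k$ with $m,x_i(m)\in\dom(p_k)$. The closed condition $z_i(g(m))=g(x_i(m))$ holds for all $z\in G(p_k)\cdot x$, and hence for $z=y$. Thus $y=g\cdot x$.
\end{proof}

We need only one observation about the game.

\begin{lemma}\label{le:Avoid}
Let $E\subseteq X$ be meager. From any position, either player can force the outcome to lie in $X\setminus E$.
\end{lemma}

\begin{proof}
Cover $E$ by closed nowhere dense sets $E_0,E_1,\ldots$. On the $k$-th remaining turn, answer the last move $S$ with some $T\geq S$ such that $[T]\cap E_k=\emptyset$ and $m_k\in\dom(T_i)\cap\rng(T_i)$ for all $i$. The outcome belongs to $X$ because $G$ is closed, and it lies in all these sets $[T]$.
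\end{proof}

\begin{theorem}[{\cite[Theorem 3.10]{Ma}}]\label{th:Main}
For a countable structure $M$, a closed group $G\leq\Sym(M)$ satisfying $(*)$, and $n\geq1$, these conditions are equivalent:
\begin{enumerate}
\item $\KK_{G,n}$ has JEP and WAP,
\item some $x\in G^n$ is weakly injective,
\item for some $x\in G^n$, Odd has a winning strategy in $BM_p(G,x)$,
\item some $n$-diagonal conjugacy class of $G$ is comeager.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems \ref{th:Exists} and \ref{th:Comeager} give (1)$\Rightarrow$(2)$\Rightarrow$(4). Lemma \ref{le:Avoid}, applied to the complement of the comeager class, gives (4)$\Rightarrow$(3).

Assume (3), and fix $S$. The set $E=(G\cdot x)\cap[S]$ is non-meager, since otherwise Eve could open with $S$ and win by Lemma \ref{le:Avoid}. The group $G_S$ preserves $[S]$ and has countable index, so $E$ is a countable union of $G_S$-orbits. The closure of one of them has nonempty interior, which is a $G_S$-transitive subset of $[S]$. Moreover, $G\cdot x$ meets every $[S]$, so $X$ is $G$-transitive. Proposition \ref{pr:Dict} now gives (1).
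\end{proof}

\begin{remark}\label{re:Effros}
Since two comeager sets meet, any two weakly injective tuples are conjugate. The proof of Theorem \ref{th:Comeager} also describes their class. The set $Y$ of all $y$ satisfying $(\dagger)$ is a nonempty $G_\delta$ subset of $X$ contained in $G\cdot x$. It is invariant, because $g\cdot N_p=N_{gp}$ and $g\cdot O_{p,a,b}=O_{gp,a,g(b)}$. Hence $G\cdot x=Y$ is $G_\delta$. Starting the recursion at $p$ in place of $\emptyset$ gives $G(p)\cdot x=N_p\cap Y$, so the map $g\mapsto g\cdot x$ is open onto $G\cdot x$.
\end{remark}

The companion result on dense classes has been proved along the way.

\begin{theorem}[{\cite[Theorem 3.11]{Ma}}]\label{th:Dense}
Under the assumptions of Theorem \ref{th:Main}, $\KK_{G,n}$ has JEP iff some $x\in G^n$ is universal iff some $n$-diagonal conjugacy class of $G$ is dense.
\end{theorem}

\begin{proof}
The first paragraph of the proof of Theorem \ref{th:Exists} obtains a universal tuple from JEP alone. The class of a universal tuple is dense. A dense class makes $X$ $G$-transitive, which gives JEP.
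\end{proof}

As $(*)$ always holds for $G=\Aut(M)$, we also recover \cite[Corollary 3.12]{Ma}.

\begin{corollary}
For an arbitrary countable structure $M$, ample generics for $\Aut(M)$ are equivalent to JEP and WAP for all the families $\KK_{\Aut(M),n}$, $n\geq1$.
\end{corollary}

\subsection{Two examples}\label{se:Ex}
We finish by showing that Theorem \ref{th:Main} needs both halves of $(*)$, already for $n=1$. It makes no difference whether the empty substructure is allowed, so we ignore it.

First, let $M$ be $\ZZ$ with the successor and predecessor functions, and let $G=\Sym(M)$. Every point generates $M$, so $\KK_G=G$, and only the first half of $(*)$ fails. The identity and a transposition have no joint embedding. Yet $G$ has a comeager conjugacy class, namely the dense $G_\delta$ set of permutations with no infinite cycles and with infinitely many cycles of each finite length. Thus (4) holds and (1) fails.

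Second, let $M$ be $\ZZ$ with the functions $k\mapsto-k$ and $k\mapsto k-\sgn(k)$, and let $G$ be the closed group of all translations. The finitely generated substructures are the intervals $\{-k,\ldots,k\}$. So $\KK_G$ consists of the identity maps of these intervals, and only the second half of $(*)$ fails. Being a chain, $\KK_G$ has JEP. It also has WAP: given embeddings $\phi_j\colon T\to U_j$, take $\psi_j=\phi_j^{-1}$, and let $W$ be the identity map of a long enough interval. But $G$ is infinite, discrete and abelian, so none of its conjugacy classes is even dense. Thus (1) holds and (4) fails.

\begin{thebibliography}{9}

\bibitem{BMT} I. Ben Yaacov, J. Melleray, T. Tsankov, \emph{Metrizable universal minimal flows of Polish groups have a comeagre orbit}, Geom. Funct. Anal. 27 (2017), 67--77.

\bibitem{Iv} A. A. Ivanov, \emph{Generic expansions of $\omega$-categorical structures and semantics of generalized quantifiers}, J. Symbolic Logic 64 (1999), 775--789.

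\bibitem{KaTe} Z. Kabluchko, K. Tent, \emph{On weak Fra\"{i}ss\'{e} limits}, arXiv:1711.09295.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KeRo} A. S. Kechris, C. Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. Lond. Math. Soc. (3) 94 (2007), 302--350.

\bibitem{KrKu} A. Krawczyk, W. Kubi\'{s}, \emph{Games with finitely generated structures}, Ann. Pure Appl. Logic 172 (2021), 103016.

\bibitem{Ma} M. Malicki, \emph{Remarks on weak amalgamation and large conjugacy classes in non-archimedean groups}, arXiv:1908.09494.

\bibitem{Sa} R. L. Sami, \emph{Polish group actions and the Vaught conjecture}, Trans. Amer. Math. Soc. 341 (1994), 335--353.

\end{thebibliography}

\end{document}
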